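\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\mn{{\mu\nu}}
\def\ep{\varepsilon}
\def\cO{{\cal O}}
\def\cS{{\cal S}}
\def\cG{{\cal G}}
\def\bx{{\bf x}}
\def\bn{{\bf n}}
\def\la{\langle}
\def\ra{\rangle}
\begin{document}

\title{Exact Superconducting Source of the Kerr-Newman Electron\\
with a Domain Wall of Finite Thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth stationary solution of the full Einstein-Maxwell-Higgs equations is
constructed whose exterior is exactly Kerr-Newman (KN) and whose core is a flat
superconducting vacuum. The two regions are joined by a domain wall of finite
thickness. The scalar fields have canonical kinetic terms and a nonnegative
potential, so the dominant energy condition holds. Such a source exists for every
positive mass and every spin and charge, and for the electron its radius is a
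fixed multiple of the Compton length. The potential is constructed together with
the solution and is of class $C^{1,\alpha}$ for all $\alpha<1$. No stationary
source of a charged KN field exists for a potential of class $C^{1,1}$.
\end{abstract}

\maketitle

1. {\it Introduction.} The Kerr-Newman (KN) field shares its gyromagnetic ratio
with the Dirac particle \cite{Car,DKS}. It is given by
\be
g=\eta+\frac{2mr-e^2}{\Sigma}\,k^2,\qquad A=-\frac{er}{\Sigma}\,k,\qquad
k=dt+dr-a\sin^2\theta\,d\phi, \label{KN}
\ee
where $\Sigma=r^2+a^2\cos^2\theta$, $x+iy=(r+ia)e^{i\phi}\sin\theta$ and
$z=r\cos\theta$. In the units $G=c=\hbar=1$ the electron has $m\sim10^{-22}$,
$e^2\approx1/137$ and $a=1/2m$. There is then no horizon, and the singular ring
of radius $a$ must be covered by matter.

Israel used a disk for this purpose \cite{Isr}, and L\'opez a shell at
$r=e^2/2m$ with flat interior \cite{Lop}. Burinskii \cite{Bur09,Bur10} proposed
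to make this shell a domain wall of Higgs fields enclosing a superconducting
vacuum of zero energy. His solution is given in the limit of an infinitely thin
wall. The internal structure of the wall was left open in \cite{Bur14} and was
later treated on a flat background \cite{Bur16}. Other regular interiors rest on
a prescribed stress tensor \cite{BEHM,HH,BZ} or on nonlinear electrodynamics
\cite{Dym}. Scalar shells of finite thickness occur for non-smooth potentials
\cite{AL}. Gravitating shells of this kind, flat inside and exactly
Reissner-Nordstr\"om outside, were found numerically in \cite{KKLL}, where the
rotating case was posed as a problem. We know of no earlier solution of the
coupled Einstein, Maxwell and Higgs equations across a wall of finite thickness
with an exact rotating KN exterior. Here we construct one.

The Lagrangian is $(R-F_\mn F^\mn-\la D_\mu X,D^\mu X\ra-2V(X))/16\pi$. The field
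\[
X=(\Phi,Y),\qquad \Phi\in{\mathbb C},\qquad
Y\in{\mathbb C}^8\times{\mathbb C}^6\times{\mathbb R}^{29},
\]
consists of the condensate $\Phi$ and of fields $Y$ that will be confined to the
wall. The bracket is the real Euclidean product, and $D=d-qAQ$, where $Q$
multiplies $\Phi$ and the factor ${\mathbb C}^8$ by $i$ and annihilates the rest.
The field equations are
\begin{align}
S_\mn\equiv R_\mn-2F_{\mu\lambda}F_\nu{}^\lambda
+\tfrac12g_\mn F_{\kappa\lambda}F^{\kappa\lambda}
&=\la D_\mu X,D_\nu X\ra+Vg_\mn, \label{Ein}\\
\nabla^\nu F_\mn&=\tfrac12q\la QX,D_\mu X\ra, \label{Max}\\
D^\mu D_\mu X&=\nabla V(X). \label{Hig}
\end{align}
As for Q-balls, we call a solution {\it stationary} if $g$ and $A$ do not depend
on $t$, the vector $\partial_t$ is everywhere timelike, and $X(t)=e^{t\Omega}X(0)$.
Here $\Omega$ is a constant skew matrix that commutes with $Q$ and generates a
symmetry of $V$.

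\medskip
{\bf Theorem.} {\it For each $0<\delta\le1/2$ there is a constant $C(\delta)$
with the following property. Let $m>0$, let $a,e$ be real, let $q>0$ satisfy
$q|e|\le1/10$, and let
\be L\ge C(\delta)\max\{m,\ |a|,\ |e|/(qm)\}. \label{size}\ee
Then there are a gauge invariant potential $V$ and a $C^\infty$ stationary
solution of (\ref{Ein})--(\ref{Hig}) on ${\mathbb R}\times{\mathbb R}^3$, with
axisymmetric $g$ and $A$. It consists of a core, a wall of proper thickness
$\delta L$ and an exterior, and

i) the exterior is exactly the region $|\bx|\ge L$ of (\ref{KN}), with $X=0$;

ii) the core is a flat ball with $A=0$, $Y=0$ and $\Phi=v={\rm const}>0$;

iii) $V$ vanishes on the vacua $\{X=0\}$ and $\{|\Phi|=v,\,Y=0\}$, is positive
and $C^\infty$ elsewhere, and is locally $C^{1,\alpha}$ on the whole field space
for every $\alpha<1$.}
\medskip

For the electron we may take $q=|e|$, and (\ref{size}) becomes $L\ge2C(\delta)a$.
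Any regular source must contain the ring, so this size is optimal up to the
constant.

We choose the stress tensor first, the fields next and the potential last. This
order is taken from Tao's work on wave systems in flat space \cite{Tao}. So are
the use of Nash's theorem to map into a sphere and the extension of the potential
from the image of the solution. The new difficulties here are gravity, the
current, and above all the edges of the wall. There the fields must reach a
vacuum at a finite distance, and the stress tensor degenerates. The metric and
gauge field of Sec.~2 are built to degenerate in just the way that scalar fields
allow.
\medskip

2. {\it Gravitational and electromagnetic sectors of the wall.} We measure
lengths in units of $L$, so that $m,a,e$ are divided by $L$ and $q$ is multiplied
by $L$. Put $C=\ep^{-4}$, where $\ep$ will be chosen small in terms of $\delta$
alone, and write $e^2=m\beta$. The hypotheses give
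\be m,\quad |a|,\quad |e|/(qm),\quad \beta\ \le\ \ep^4. \label{small}\ee
In this section $p=(m,a,\beta,\ep^2)$ is treated as a set of independent small
parameters. The word ``smooth'' includes smoothness in $p$ and up to the edges
of the wall.

Let $\rho-1$ be the signed distance from the tube $|\bx|=1$ in the metric
(\ref{KN}). Carry $t$ and the unit vector $\bn$ off the tube along the normal
geodesics. For $m=0$ these are ordinary spherical coordinates, so for small $p$
they cover $1/2\le\rho\le2$ and depend smoothly on $p$. In them the KN solution
reads $g=d\rho^2+\gamma_+$, $A=e\hat A$, and
\be \hat A=-(dt+d\rho)/\rho\quad\hbox{at }p=0. \label{A0}\ee
For $a=\beta=0$ we have $\gamma_+=-(1-2m/r)dt^2+r^2d\bn^2$ with
$r=\rho-m\ln\rho+O(m^2)$. The wall is the region $\rho_0\le\rho\le1$, where
$\rho_0=1-\delta$. In the wall we write $\bx=\rho\bn$, and a prime denotes
$\partial_\rho$.

The profile of the wall is
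\[
\chi=c\,\exp(-1/s),\qquad s=(\rho-\rho_0)(1-\rho),\qquad
\int_{\rho_0}^12\rho^2\chi^2d\rho=1,
\]
the last condition fixing $c>0$. Let $\cO_j$ be the class of tensors of the form
$s^j\chi^2\times$(smooth). Tangential derivatives preserve $\cO_j$, and
$\partial_\rho$ maps it to $\cO_{j-2}$. A product of two such tensors lies in
every $\cO_j$. Near an edge $s$ is a coordinate, and the substitution
$1/y=1/s+\lambda$ gives, for $b>0$,
\be
\int_0^se^{-b/y}y^jf(y)\,dy=e^{-b/s}s^{j+2}\int_0^\infty
\frac{e^{-b\lambda}}{(1+s\lambda)^{j+2}}\,
f\Big(\frac{s}{1+s\lambda}\Big)d\lambda. \label{int}
\ee
For smooth $f$ the last integral is smooth in $s\ge0$. Thus integration from an
edge maps $\cO_j$ to $\cO_{j+2}$ near that edge.

We start from a shell of dust in linearized gravity. Define
\[
M=\int_{\rho_0}^\rho2\rho^2\chi^2d\rho,\qquad
\nu=-1-\int_\rho^1\frac{M}{\rho^2}\,d\rho,\qquad
\psi=\int_\rho^1\frac M\rho\,d\rho.
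\]
Consider the metric $d\rho^2-(1+2m\nu)dt^2+(\rho+m\psi)^2d\bn^2$. To first order,
its orthonormal Ricci components in the time, radial and angular directions are
$m$ times
\be
\nu''+\frac{2\nu'}\rho,\qquad -\nu''-\frac{2\psi''}\rho,\qquad
-\frac{\psi''+\nu'}\rho-\frac{2\psi'}{\rho^2}. \label{dust}
\ee
Each of these equals $M'/\rho^2=2\chi^2$. For the core we take the flat ball
$\rho\le\rho_0$ with metric $d\rho^2+\gamma_-$, where
\[
\gamma_-=-(1+2m\nu(\rho_0))\,dt^2+(\rho+m\psi(\rho_0))^2d\bn^2 .
\]
Let $\zeta_\pm(\rho)$ be a partition of unity with $\zeta_+=1$ near the outer
edge and $\zeta_-=1$ near the inner edge. Set
\[
\sigma=-2\nu\,dt^2+2\rho\psi\,d\bn^2-\sum_\pm\zeta_\pm\,\partial_m\gamma_\pm|_{p=0}.
\]
Near the inner edge $M\in\cO_2$. Near the outer edge $M-1\in\cO_2$, and $M=1$
would give $\nu=-1/\rho$, $\psi=-\ln\rho$. Hence $\sigma\in\cO_4$.

Next we add a layer under tension at each edge. Let $U_\pm(\rho)$ solve
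$U_\pm'''=-\chi'^2$ with $U_\pm=U_\pm'=U_\pm''=0$ at the outer ($+$) or inner
($-$) edge, and put $u_\pm=U_\pm'$. Since $\chi'^2\in\cO_{-4}$, near that edge
$u'\in\cO_{-2}$, $u\in\cO_0$ and $U\in\cO_2$. Let $K_\pm=\gamma_\pm'/2$, and let
$\tau_\pm$ be its trace with respect to $\gamma_\pm$. The fields in the wall are
\begin{align}
g&=d\rho^2+m\sigma+\sum_\pm\zeta_\pm\Big\{\gamma_\pm
+m\ep^2\big[u_\pm\gamma_\pm+U_\pm(\tau_\pm\gamma_\pm-3K_\pm)\big]\Big\},
\label{g}\\
A_\mu&=e\,\zeta_+\big(\hat A_\mu-\tfrac12m\ep^2U_+\hat F_{\rho\mu}\big),
\qquad \hat F=d\hat A. \label{A}
\end{align}
They are independent of $t$ and axisymmetric, and they join the core and the
exterior to all orders. The metric is everywhere close to the flat one, so
$\partial_t$ is timelike.

We claim that these fields satisfy the exact identities
\be
S=m\big[\ep^2(\chi'^2d\rho^2+Wg)+\chi^2B\big],\qquad
\nabla^\nu F_\mn=e\chi^2I_\mu,\qquad
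W\equiv\tfrac12\chi'^2-\sum_\pm\zeta_\pm\tau_\pm u_\pm', \label{key}
\ee
with $B$ and $I$ smooth, and $B=2(dt^2+d\bx^2)$ at $p=0$.

Away from the edges smoothness is clear, since $S=0$ at $m=0$. The value of $B$
at $p=0$ follows from (\ref{dust}). It remains to check smoothness at the edges.
For a metric $d\rho^2+\gamma$, with $K=\gamma'/2$ and $\tau={\rm tr}K$,
\[
R_{ij}=R_{ij}[\gamma]-K_{ij}'-\tau K_{ij}+2K_{il}K^l{}_j,\qquad
R_{\rho\rho}=-\tau'-K_{ij}K^{ij},\qquad
R_{\rho i}=\nabla^jK_{ij}-\partial_i\tau .
\]
Near an edge, let $\gamma,K,\tau$ now stand for $\gamma_\pm,K_\pm,\tau_\pm$, and
let $\Gamma$ be the change of $\gamma$ in (\ref{g}). Modulo $m\cO_0$,
\[
\Gamma\equiv0,\qquad \Gamma'\equiv m\ep^2u'\gamma,\qquad
\Gamma''\equiv m\ep^2\big[u''\gamma+u'(\tau\gamma+K)\big].
\]
All terms nonlinear in $\Gamma$ belong to $m\cO_0$. So, modulo $m\cO_0$, the
Ricci components change by $m\ep^2$ times
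\begin{align*}
ij:&\quad -\tfrac12\big[u''\gamma+u'(\tau\gamma+K)\big]
-\tfrac32u'K-\tfrac12\tau u'\gamma+2u'K=W\gamma,\\
\rho\rho:&\quad -\tfrac12(3u''+4\tau u')+\tau u'=\chi'^2+W,\\
\rho i:&\quad \tfrac12\big[\nabla^j(u'\gamma_{ij})-3\partial_iu'\big]=0 .
\end{align*}
The Maxwell stress changes only by an element of $m\cO_0$, and the unperturbed
fields have $S=0$. This proves that $B$ is smooth.

Near the inner edge $A=0$. Near the outer edge, up to terms in $\cO_2$, the
density $\sqrt{-g}\,g^{ij}$ is multiplied by $1+m\ep^2u/2$, while $F_{\rho j}/e$
is multiplied by $1-m\ep^2u/2$. Therefore $\sqrt{-g}F^{\rho i}/e$ differs from
its KN value by an element of $\cO_2$, and $\sqrt{-g}F^{ij}/e$ by an element of
$\cO_0$. The divergence of $F$ lies in $e\cO_0$, and (\ref{key}) is proved.
\medskip

3. {\it The Higgs sector.} From now on (\ref{small}) is imposed. Symbols
$O(\ep^j)$ hold on the closed wall with any fixed number of derivatives, and
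their constants depend only on $\delta$ and that number. We put
\be
\Phi=\sqrt m\,\ep^2w(\rho),\quad w=\int_\rho^1\chi\,d\rho,\qquad
Y=\sqrt m\,\chi\,\Psi,\quad |\Psi|=\ep, \label{X}
\ee
with $\Psi$ smooth on the closed wall. Then $X$ joins smoothly to $X=0$ outside
and to $X=(v,0)$ inside, where $v=\sqrt m\,\ep^2w(\rho_0)$. The value of the
potential on the solution is to be
\be V_0=m(\ep^2W+\chi^2). \label{V0}\ee
Near the edges $W=\chi^2s^{-4}(s'^2/2+O(s^2))$ is positive, uniformly in $p$.
Elsewhere $W/\chi^2$ is bounded. Hence $V_0>0$ in the open wall for small $\ep$.

Since $|\Psi|$ is constant, $\la\Psi,D\Psi\ra=0$, and
\[
\la DX,DX\ra=m\ep^2\chi'^2d\rho^2+m\chi^2\big[\la D\Psi,D\Psi\ra
+\ep^4d\rho^2+\ep^4(qAw/\chi)^2\big].
\]
The first term is the one that appears in (\ref{key}). The Einstein equation
(\ref{Ein}) with $V=V_0$ is therefore equivalent to
\be
\la D\Psi,D\Psi\ra=B-g-\ep^4d\rho^2-\ep^4(qAw/\chi)^2
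=3dt^2+d\bx^2+O(\ep^2). \label{red}
\ee
Here $qAw/\chi$ is smooth and bounded: $A=0$ near the inner edge, $w/\chi$ is
smooth at the outer edge by (\ref{int}), and $q|e|\le1/10$. The right side of
(\ref{red}) is positive definite up to the edges, so the degeneracy has been
removed.
\medskip

4. {\it Coupling of the Higgs fields to the KN field.} Let
$\kappa=\kappa_\alpha dx^\alpha$ be a one-form in $n$ variables with
$|\kappa_\alpha|<1/n$. Define $E[\kappa]\in{\mathbb C}^{2n}$ by
\be
E[\kappa]_{\alpha\pm}=\sqrt{\frac{1\pm n\kappa_\alpha}{2n}}\,\exp(\pm ix^\alpha),
\qquad\hbox{so that}\quad |E|=1,\quad \la iE,dE\ra=\kappa. \label{E}
\ee
We write $\Psi=(\Psi_1,\Psi_2,\Psi_3,\Psi_4)\in
{\mathbb C}^8\times{\mathbb C}^6\times{\mathbb R}\times{\mathbb R}^{28}$ and
choose the four parts in turn.

The charged part is $\Psi_1=(\ep/2)E[\kappa]$, in the four variables $(t,\bx)$.
Then
\[
\la QX,DX\ra=\tfrac14m\ep^2\chi^2(\kappa-qA)-m\ep^4w^2qA .
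\]
By (\ref{key}), the Maxwell equation (\ref{Max}) holds exactly if
\be
\kappa=qA\Big(1+\frac{4\ep^2w^2}{\chi^2}\Big)+\frac{8e}{qm\ep^2}\,I. \label{kap}
\ee
By (\ref{small}) and (\ref{A0}), $\kappa=-qe\zeta_+(dt+d\rho)/\rho+O(\ep^2)$.
Since $\rho\ge1/2$, we have $|\kappa_\alpha|\le1/5+O(\ep^2)<1/4$, as (\ref{E})
requires. The tensor $\la D\Psi_1,D\Psi_1\ra$ is $O(\ep^2)$ and independent of
$t$. Subtracting it from (\ref{red}) leaves a $t$-independent tensor
$P=3dt^2+d\bx^2+O(\ep^2)$, which the neutral fields must supply.

Choose an integer $\omega$ between $4/\ep$ and $5/\ep$. Using (\ref{E}) in the
three variables $\bx$, put
\[
\Psi_2=f\exp(i\omega t)E[\tilde\kappa],\qquad f=\frac{\sqrt{P_{tt}}}{\omega}<\frac\ep2,
\qquad \tilde\kappa_i=\frac{\omega P_{ti}}{P_{tt}}=O(\ep),\qquad
\Psi_3=\sqrt{\ep^2/2-f^2}.
\]
Then
\[
\la d\Psi_2,d\Psi_2\ra=P_{tt}dt^2+2P_{ti}\,dt\,dx^i+df^2+f^2\la dE,dE\ra,
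\]
and $df$, $d\Psi_3$ are $O(\ep^3)$. The remainder
$\tilde P=P-\la d\Psi_2,d\Psi_2\ra-d\Psi_3^2$ is purely spatial, independent of
$t$ and equal to $d\bx^2+O(\ep^2)$. For small $\ep$ it is a Riemannian metric on
the shell $\rho_0\le|\bx|\le1$. This is the last condition on $\ep$.

The Nash theorem in G\"unther's form \cite{Nash,Gun} states that a closed smooth
Riemannian $n$-manifold has a smooth isometric embedding in Euclidean space of
dimension $\max\{n(n+5)/2,\ n(n+3)/2+5\}$. Extending $\tilde P$ to $S^3$, we
obtain smooth functions $y_1,\dots,y_{14}$ on the shell with
$\sum dy_j^2=\tilde P$. Set
\[
\Psi_4=b\,\big(\cos(y_j/b),\ \sin(y_j/b)\big)_{j=1}^{14},\qquad 14b^2=\ep^2/4 .
\]
Then $\la d\Psi_4,d\Psi_4\ra=\tilde P$ and
$|\Psi|^2=\ep^2/4+\ep^2/2+\ep^2/4=\ep^2$. Thus (\ref{Max}) holds, and so does
(\ref{Ein}) with $V=V_0$.

Time enters $X$ only through phases with integer frequencies. Hence
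$X(t)=e^{t\Omega}X(0)$, where $\Omega$ is skew, commutes with $Q$ and satisfies
$e^{2\pi\Omega}=1$.
\medskip

5. {\it Consistency.} It remains to find a function $V$ on the field space whose
value on the solution is $V_0$ and whose gradient there is
$\cG\equiv D^\mu D_\mu X$.

The divergence of (\ref{Max}) gives the first of the relations
\be \la\cG,QX\ra=0,\qquad \la\cG,\partial_\nu X\ra=\partial_\nu V_0. \label{Bia}\ee
For the second, apply the contracted Bianchi identity to (\ref{Ein}). Since
$[D_\mu,D_\nu]=-qF_\mn Q$, the scalar part of the Einstein tensor has divergence
\[
\la\cG,D_\nu X\ra-\partial_\nu V_0-qF_\mn\la QX,D^\mu X\ra .
\]
By (\ref{Max}), the divergence of the Maxwell part cancels the last term. The
first relation then lets us replace $D_\nu X$ by $\partial_\nu X$.

Consider the map $(\vartheta,t,\bx)\mapsto e^{\vartheta Q}X(t,\bx)$, with
$\vartheta,t$ taken modulo $2\pi$ and $\bx$ in the open wall. The eight charged
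components of $Y$ are nonzero, and their phases are $\vartheta\pm t$ and
$\vartheta\pm x^i$. These phases determine $2x^i$ modulo $2\pi$, and hence $x^i$,
because $|x^i|\le1$. They then determine $\vartheta$ and $t$. The map is thus an
embedding, and we call its image $\cS$. Relations (\ref{Bia}) say that the part
of $e^{\vartheta Q}\cG$ tangent to $\cS$ is the gradient of $V_0$ on $\cS$. So
the values and the differential that we want for $V$ along $\cS$ are compatible.

To control $V$ at the vacua, let $l$ be the distance to the nearby vacuum and put
$\xi=-1/\ln l$. We use $\xi$ together with angular coordinates. Near $X=0$ these
are $X/l$. Near the other vacuum they are $\arg\Phi$ and the unit vector
$(|\Phi|-v,Y)/l$. Replacing each vacuum by the set $\xi=0$ turns the field space
into a manifold $N$ with compact boundary. We seek $V=\Lambda\hat V$, with
$\hat V$ smooth and positive on $N$. Here $\Lambda$ is a fixed function, smooth
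and positive off the vacua and equal to $l^2\xi^{-4}$ near them. Three facts hold
at each edge of the wall.

(a) By (\ref{X}) and (\ref{int}), on the solution $l=h(\rho)\exp(-1/s)$ with $h$
smooth and positive. Hence $\xi=s/(1-s\ln h)$ is a smooth coordinate at the edge.
The angular coordinates of the solution are also smooth there, and they still
contain the eight phases. So $\cS$ extends to a compact submanifold of $N$ that
meets $\xi=0$ transversally.

(b) By Sec.~3, $V_0$ is $\chi^2s^{-4}$ times a smooth positive function. The
required value $\hat V=V_0\xi^4/l^2$ is therefore smooth and positive up to
$\xi=0$.

(c) Differentiating (\ref{X}) twice shows that $\cG$ is $\chi s^{-4}$ times a
smooth vector. The required derivatives of $\hat V$ along the unit sphere are
components of $\xi^4e^{\vartheta Q}\cG/l$, so they are smooth up to $\xi=0$. The
derivative in $\arg\Phi$ vanishes near the inner edge, where $A=0$ and both
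$\Phi$ and $\Box\Phi$ are real. By (\ref{Bia}), the remaining derivative
$\partial_\xi\hat V$ is fixed by these and by the derivative of $\hat V$ along
the tangent vector $\partial_\rho$ of $\cS$. It is smooth because $\xi'\ne0$.

Now take local coordinates $(y,y_\perp)$ on $N$ in which $\cS$ is $y_\perp=0$.
Let $\hat V_0(y)>0$ and $\hat V_1(y)$ be the required value and transverse
derivative. The positive function
$\hat V_0\exp(\hat V_1\cdot y_\perp/\hat V_0)$ has this value and derivative. On
the complement of $\cS$ take the function $1$. A partition of unity combines these
into a smooth positive $\hat V$ on $N$ with the required value and differential
along $\cS$.

Finally, average $V=\Lambda\hat V$ over the torus $e^{\vartheta Q+t\Omega}$. This
torus preserves $l$, acts smoothly on $N$ and preserves the data on $\cS$. The
average therefore keeps all the above properties and is invariant under $Q$ and
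$\Omega$. Since $l\partial_l=\xi^2\partial_\xi$, near the vacua
\be |\nabla^jV|\le{\rm const}\cdot l^{2-j}|\ln l|^4,\qquad j=0,1,2. \label{reg}\ee
So $V$ and $\nabla V$ extend by zero to the vacua. Take two points at distance
$d$, one of them at distance $l$ from a vacuum. Using (\ref{reg}) with $j=1$ if
$d\ge l/2$, and with $j=2$ otherwise, we find that $\nabla V$ changes by at most
${\rm const}\cdot d|\ln d|^4$. Hence $V\in C^{1,\alpha}$ for all $\alpha<1$.

Equation (\ref{Hig}) now holds in the wall. In the core and the exterior $DX$,
$V$ and $\nabla V$ vanish, so all the field equations hold there too. This proves
the theorem.

Canonical scalar fields with $V\ge0$ and the Maxwell field obey the dominant
energy condition, and so does the solution. In the original units
$v=\ep^2w(\rho_0)\sqrt{m/L}$, and the photon in the core has mass $qv/\sqrt2$.
The ratio of the penetration depth to $L$ thus decreases as $L^{-1/2}$.
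\medskip

6. {\it Comparison with the thin wall model.} The model of \cite{Bur09} has a
polynomial potential and a wall at the L\'opez surface. Neither feature can be
kept in an exact solution.

i) {\it If $\nabla V$ is locally Lipschitz, then a smooth stationary solution on
a connected spacetime that coincides with (\ref{KN}), $e\ne0$, on an open set has
no scalar stress and no current anywhere.} This holds for any number of scalar
fields and any charges.

Indeed, on a small connected open set (\ref{Ein}) gives $\la DX,DX\ra=-Vg$. The
left side is semidefinite and $g$ is not, so $V=0$ and $DX=0$. Then $[D,D]X=0$
and $F\ne0$ give $QX=0$. On this set $X$ is therefore a constant $X_0$, with
$QX_0=\Omega X_0=\nabla V(X_0)=0$. Put $Z=X-X_0$, so that
$\partial_tZ=\Omega Z$ everywhere. On a slice $t={\rm const}$, (\ref{Hig})
gives locally
\[
|g^{ij}\partial_i\partial_jZ|\le{\rm const}\cdot(|Z|+|\partial Z|).
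\]
The matrix $g^{ij}$ is positive definite because $\partial_t$ is timelike. By
Aronszajn's theorem \cite{Aro}, a vector function that obeys such an inequality
on a connected manifold and vanishes on an open set vanishes identically. So
$X\equiv X_0$. In particular, the H\"older exponent in our theorem cannot be
raised to $\alpha=1$.

ii) The L\'opez surface is excluded by the positivity theorem of Liu and Yau
\cite{LY}; for the quasi-local energy of KN surfaces see also \cite{Sch}. Let a
closed surface have positive Gauss curvature and a spacelike mean curvature
vector of length $H$, and let $H_0$ be the mean curvature of its isometric image
in ${\mathbb R}^3$. The theorem states that
${\cal E}=\frac1{8\pi}\oint(H_0-H)\ge0$ if the surface bounds a compact spacelike
hypersurface obeying the dominant energy condition.

A Boyer-Lindquist surface $t,r={\rm const}$ has area element
$\sqrt{\cal A}\sin\theta\,d\theta\,d\phi$ and
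$H=(\Delta/\Sigma)^{1/2}\partial_r\ln\sqrt{\cal A}$, where
\[
\Delta=r^2+a^2-2mr+e^2,\qquad
{\cal A}=(r^2+a^2)\Sigma+(2mr-e^2)a^2\sin^2\theta .
\]
At $r_0=e^2/2m$ its metric is that of a Euclidean spheroid, and
$H-H_0=(\Delta/\Sigma)^{1/2}ma^2\sin^2\theta/{\cal A}$. Hence, for $a\ne0$,
\[
{\cal E}=-\frac{ma^2}4\int_0^\pi\frac{\sin^3\theta\,d\theta}{r_0^2+a^2\cos^2\theta}<0 .
\]
The sign persists for $r$ slightly larger than $r_0$. A sufficiently thin wall at
$r_0$ therefore cannot be made of Higgs fields with $V\ge0$. Our bubble is nearly
spherical and lies well outside this surface.

The construction has several limitations. It uses 59 real scalar components,
which are not axisymmetric one by one. The potential depends on
$m,a,e,q,L,\delta$ and is not given in closed form. We have not estimated
$C(\delta)$ or studied stability. Finally, the condensate has no winding and the
solution exists for every $a$, so it does not produce the quantized Wilson loop
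proposed in \cite{Bur09}.

\end{document}
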